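\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\pic}{\operatorname{pic}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\spic}{\mathbb{G}_{\mathrm{pic}}}
\newcommand{\gl}{\operatorname{gl}_1}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the Strict Picard Spectrum and the Transfer on Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Carmeli's computation of the strict Picard spectra of the spherical Witt vectors and of the sphere spectrum. The main step takes place in the spectrum of units, and needs no theory of Frobenius twists of modules.
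\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
The invertible modules over a commutative ring spectrum $R$ form a connective spectrum $\pic(R)$, whose connected cover is the suspension of the spectrum of units $\gl R$. For a line bundle $L$ over an ordinary ring, permuting the factors of $L^{\otimes n}$ has no effect. Over a ring spectrum this can fail, and a map of spectra $\ZZ\to\pic(R)$ amounts to an invertible module for which the permutations have been coherently trivialized. Such maps form the \emph{strict Picard spectrum}
\[
\spic(R):=\tau_{\ge0}\hom(\ZZ,\pic(R)),
\]
a delooping of the \emph{strict units} $\GG_m(R):=\tau_{\ge0}\hom(\ZZ,\gl R)$.

After partial results of Fung \cite{Fung} on $\GG_m(\Sph)$, Carmeli \cite{Car} determined $\spic(R)$ for the sphere and for the spherical Witt vectors. His answer is an input to the classification of maps between spherical group rings \cite{CNY}, and strict units have since been computed for further ring spectra \cite{CL,LL}. We know of no other proof of his theorems in the literature. The purpose of this paper is to give a simpler one.

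\subsection{Main Results}
For a perfect ring $\kappa$ of characteristic $p$, write $\Sph\WW(\kappa)$ for its spherical Witt vectors and $\Cl(\kappa)$ for its group of line bundles. We prove both main theorems of \cite{Car}.

\begin{theorem}[Theorem \ref{thm:witt}]\label{A}
For every perfect ring $\kappa$ of characteristic $p$,
\[
\spic(\Sph\WW(\kappa))\simeq\Cl(\kappa)\oplus\Sigma\kappa^\times .
\]
\end{theorem}

\begin{theorem}[Theorem \ref{thm:sphere}]\label{B}
For the sphere spectrum, $\spic(\Sph)\simeq\widehat{\ZZ}$.
\end{theorem}

Looping gives $\GG_m(\Sph\WW(\kappa))\simeq\kappa^\times$ and $\GG_m(\Sph)\simeq0$.

\subsection{Outline of the Proofs}
Let $R=\Sph\WW(\kappa)$, and let $U$ be the fiber of $\gl R\to\kappa^\times$. Both theorems rest on one vanishing statement:
\begin{equation}\label{eq:vanishing}
[\ZZ,\Sigma^iU]=0\qquad\text{for all } i\le1 .
\end{equation}
By the Segal conjecture for $C_p$, the transfer $\gl R\to\gl(R^{hC_p})$ has a retraction. On maps out of $\ZZ$, the transfer is a multiple of $p$. The groups in \eqref{eq:vanishing} are therefore $p$-divisible. They are also derived $p$-complete, so they vanish. It then remains to show that $\Sigma U$ accounts for the whole difference between strictly invertible $R$-modules and line bundles over $\kappa$. For the sphere, we use a fiber sequence
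\[
\widehat\ZZ\longrightarrow\Sigma\gl\Sph\longrightarrow\prod_p\Sigma U_p,
\]
where $U_p$ denotes $U$ for $\kappa=\FF_p$.

The idea of playing the transfer against the Tate-valued Frobenius is Carmeli's, and the Segal conjecture is the deep input to his proof as it is to ours. The simplifications are the following.
\begin{itemize}
\item Carmeli carries out the comparison on the whole Picard spectrum. For this he constructs a Frobenius twist of modules, filters equivariant tensor powers, identifies two functors of extension of scalars, and finds a subcategory on which the Tate construction is symmetric monoidal \cite[\S2, \S4.1]{Car}. We use none of this. A connectivity argument shows that a comparison on $\gl R$ already controls its first delooping (Proposition \ref{prop:divisible}). The only question left about $\pi_0\pic(R)$ is whether a nonzero shift can be strict, and this is settled directly (Lemma \ref{lem:degree}).
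\item Splitting off $\Sigma U$ replaces the computation with $1$-truncations, dimensions of invertible modules and $\operatorname{Ext}$ groups in \cite[\S4.2]{Car}. The fiber sequence above replaces the ad\`elic computation in \cite[\S4.3]{Car}.
\item The invertibility of the Frobenius of $\Sph\WW(\kappa)$, which \cite{Car} quotes from Yuan \cite{Yuan}, is deduced here from the Segal conjecture in a few lines (Proposition \ref{prop:perfect}).
\end{itemize}
We do not reprove Carmeli's intermediate results on $\spic$ of more general ring spectra, since the two theorems do not need them. Transfers on units were studied earlier by Fung \cite{Fung}, and the use of the $p$-th power operation to split a transfer goes back to Segal's proof of the Kahn--Priddy theorem \cite{Seg}.

\subsection{Organization}
Section \ref{sec:frob} relates the transfer to the Frobenius. Section \ref{sec:units} proves \eqref{eq:vanishing}. Section \ref{sec:pic} deduces Theorems \ref{A} and \ref{B}.

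\subsection{Conventions}
\begin{itemize}
\item Commutative means $\mathbb{E}_\infty$, and abelian groups are viewed as discrete spectra. We write $\hom(X,Y)$ for the mapping spectrum, $[X,Y]$ for its $\pi_0$, and $\Pic(R)$ for $\pi_0\pic(R)$.
\item We put $X_\ZZ:=\tau_{\ge0}\hom(\ZZ,X)$. The cofiber of $\Sph\to\ZZ$ lies in degrees $\ge2$, so for an abelian group $A$, restriction along this map gives $A_\ZZ\simeq A$ and $(\Sigma A)_\ZZ\simeq\Sigma A$.
\item A spectrum $Y$ is \emph{$p$-complete} if $\hom(X,Y)=0$ whenever $p$ is invertible on $X$. This holds if and only if all the groups $\pi_nY$ are derived $p$-complete \cite[Proposition 2.5]{Bou}. A derived $p$-complete group $A$ with $A=pA$ is zero.
\item Throughout, $\kappa$ is a perfect ring of characteristic $p$, which we may assume nonzero. From \cite[Example 5.2.7]{Lur} we use that $\Sph\WW(\kappa)$ is a connective, $p$-complete commutative ring spectrum, functorial in $\kappa$, with
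\[
\FF_p\otimes\Sph\WW(\kappa)\simeq\kappa,\qquad \pi_0\Sph\WW(\kappa)\simeq\WW(\kappa),\qquad \Sph\WW(\FF_p)\simeq\Sph_p .
\]
\end{itemize}

\section{The Transfer and the Frobenius}\label{sec:frob}
The transfer and the Frobenius are both described by the $p$-th power map of a commutative monoid. We recall these descriptions, and then show that the Frobenius of $\Sph\WW(\kappa)$ is invertible.

\subsection{The Transfer}
For a commutative monoid $M$ in spaces, the diagonal and the multiplication give a natural map of spaces
\[
P\colon M\longrightarrow(M^p)^{hC_p}\longrightarrow M^{hC_p}=M^{BC_p}.
\]
For the additive monoid $\Omega^\infty\Sph$, the point $P(1)$ is a map $\Sigma^\infty_+BC_p\to\Sph$. This is the \emph{transfer}, and it has degree $p$ on the base point. For every spectrum $Y$, precomposition with it gives a map
\[
\tr\colon Y\to Y^{BC_p}.
\]
The functor $\Omega^\infty$ is corepresented by $\Sph$, so the Yoneda lemma shows that $\Omega^\infty\tr$ is the map $P$ of the monoid $\Omega^\infty Y$. We write $c\colon Y\to Y^{BC_p}$ for the inclusion of constant maps.

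\begin{lem}[{cf. \cite[\S3.2]{Car}}]\label{lem:transfer}
For every map of spectra $x\colon\ZZ\to Y$, we have $\tr\circ x=p\cdot(c\circ x)$ in $[\ZZ,Y^{BC_p}]$.
\end{lem}

\begin{proof}
By naturality we may take $x$ to be the identity of $\ZZ$. The spectrum $\ZZ^{BC_p}$ lies in degrees $\le0$, and restriction to the base point is an isomorphism on its $\pi_0$. A map $\ZZ\to\ZZ^{BC_p}$ is therefore determined by this restriction, which is $p$ on both sides.
\end{proof}

\subsection{The Tate-Valued Frobenius}
We use the following properties of the Tate construction \cite[\S\S I.1--I.3]{NS}. The functor $(-)^{tC_p}$ is exact. It vanishes on induced objects $C_{p+}\otimes Y$ and on objects on which $p$ is invertible. For a commutative ring spectrum $R$ with the trivial action, $R^{hC_p}\to R^{tC_p}$ is a map of commutative ring spectra.

The \emph{Tate diagonal} is the natural map of spectra $\Delta\colon X\to(X^{\otimes p})^{tC_p}$ that for $X=\Sph$ is the unit of $\Sph^{tC_p}$ \cite[Definition III.1.4]{NS}. The Segal conjecture for $C_p$, a theorem of Lin and Gunawardena \cite{Lin,Gun}, has the following form. A short proof was recently given by Nikolaus \cite{Nik}.

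\begin{thm}[{\cite[Theorem III.1.7]{NS}}]\label{thm:segal}
If $X$ is bounded below, then $\Delta\colon X\to(X^{\otimes p})^{tC_p}$ is a $p$-completion.
\end{thm}

Let $R$ be a commutative ring spectrum, with multiplication $m\colon R^{\otimes p}\to R$. Its \emph{Frobenius} is the ring map $\varphi:=m^{tC_p}\circ\Delta\colon R\to R^{tC_p}$ \cite[Definition IV.1.1]{NS}. By the Yoneda lemma again, $\Omega^\infty\Delta$ is the composite
\[
\Omega^\infty X\xrightarrow{\,x\mapsto x^{\otimes p}\,}\Omega^\infty(X^{\otimes p})^{hC_p}\longrightarrow\Omega^\infty(X^{\otimes p})^{tC_p},
\]
since the two natural maps agree on $1\in\Omega^\infty\Sph$. Composing with $m$, we see that $\Omega^\infty\varphi$ is the composite
\begin{equation}\label{eq:frob}
\Omega^\infty R\xrightarrow{\ P\ }\Omega^\infty R^{hC_p}\longrightarrow\Omega^\infty R^{tC_p},
\end{equation}
where $P$ is formed in the \emph{multiplicative} monoid $\Omega^\infty R$ (cf. \cite[Corollary IV.1.10]{NS}).

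\begin{prop}[{cf. \cite[Example 6.14]{Yuan}}]\label{prop:perfect}
For $R=\Sph\WW(\kappa)$, the map $\varphi\colon R\to R^{tC_p}$ is an isomorphism.
\end{prop}

\begin{proof}
By Theorem \ref{thm:segal}, it suffices to show that $m^{tC_p}$ is an isomorphism. Choose an $\FF_p$-basis $B$ of $\kappa$. Lifting it to $\pi_0R$ gives an $\FF_p$-homology isomorphism $f\colon X=\bigoplus_B\Sph\to R$. Consider the $C_p$-equivariant maps
\[
X\xrightarrow{\ d\ }X^{\otimes p}\xrightarrow{\ f^{\otimes p}\ }R^{\otimes p}\xrightarrow{\ m\ }R,
\]
where $d$ comes from the diagonal $B\to B^p$, and the action on the outer terms is trivial.

The group $C_p$ acts freely off the diagonal of $B^p$, so the cofiber of $d$ is induced. The map $f^{\otimes p}$ is an $\FF_p$-homology isomorphism. So is the composite of all three maps, because it sends $b\in B$ to $b^p$, and these elements form a basis of the perfect ring $\kappa$. As the spectra are connective, $p$ is invertible on the cofibers of $f^{\otimes p}$ and of the composite. Thus $(-)^{tC_p}$ inverts $d$, $f^{\otimes p}$ and the composite, and hence it inverts $m$.
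\end{proof}

\section{Strict Units}\label{sec:units}
We now prove \eqref{eq:vanishing}. The next proposition is the heart of the argument. Its case $i=1$ is what lets us avoid module categories.

\begin{prop}\label{prop:divisible}
Let $R$ be a commutative ring spectrum whose Frobenius is an isomorphism. Then the group $[\ZZ,\Sigma^i\gl R]$ is $p$-divisible for every $i\le1$.
\end{prop}

\begin{proof}
Put $G=\gl R$ and $H=\gl(R^{hC_p})$. As a functor to connective spectra, $\gl$ preserves limits, so $H=\tau_{\ge0}(G^{BC_p})$. Since $G$ is connective, we may regard $\tr$ and $c$ as maps $G\to H$. Let $q\colon H\to\gl(R^{tC_p})$ be the natural map. By \eqref{eq:frob}, the maps $q\circ\tr$ and $\gl(\varphi)$ agree on underlying spaces, so $q\circ\tr$ is an isomorphism. Hence $\tr$ has a retraction $r\colon H\to G$.

Let $x\colon\ZZ\to\Sigma^iG$. By Lemma \ref{lem:transfer}, the class $\tr x-p\cdot cx\in[\ZZ,\Sigma^iH]$ vanishes in $[\ZZ,\Sigma^iG^{BC_p}]$. It therefore lifts to the fiber of $\Sigma^iH\to\Sigma^iG^{BC_p}$, which is
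\[
\Sigma^{i-1}\tau_{\le-1}(G^{BC_p}).
\]
For $i\le1$ this spectrum lies in negative degrees, so every map from $\ZZ$ to it is null. We conclude that $\tr x=p\cdot cx$ in $[\ZZ,\Sigma^iH]$, and applying $r$ gives $x=p\cdot rcx$.
\end{proof}

Now let $R=\Sph\WW(\kappa)$, and let $U$ be the fiber of $\gl R\to\kappa^\times$. The map $\WW(\kappa)^\times\to\kappa^\times$ is onto, so $U$ is connective, with
\[
\pi_0U=1+p\WW(\kappa),\qquad\pi_nU=\pi_nR\quad(n>0).
\]
The group $\pi_0U$ is the limit of its quotients by the subgroups $1+p^n\WW(\kappa)$, and each quotient is killed by a power of $p$. Thus all the homotopy groups of $U$ are derived $p$-complete, and $U$ is $p$-complete. Since $p$ is invertible on $\kappa^\times$, the boundary map $\kappa^\times\to\Sigma U$ is null, and
\begin{equation}\label{eq:split}
\gl R\simeq\kappa^\times\oplus U .
\end{equation}

\begin{cor}\label{cor:vanishing}
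We have $[\ZZ,\Sigma^iU]=0$ for all $i\le1$. Equivalently, $(\Sigma U)_\ZZ=0$.
\end{cor}

\begin{proof}
These groups are $p$-divisible, by \eqref{eq:split} and Propositions \ref{prop:perfect} and \ref{prop:divisible}. They are derived $p$-complete, being homotopy groups of the $p$-complete spectrum $\hom(\ZZ,U)$. Hence they are zero.
\end{proof}

\section{Strict Picard Spectra}\label{sec:pic}
In Section \ref{subsec:modules} we compare invertible modules over $\Sph\WW(\kappa)$ and over $\kappa$. Combining this with Corollary \ref{cor:vanishing}, we treat the spherical Witt vectors in Section \ref{subsec:witt} and the sphere in Section \ref{subsec:sphere}.

\subsection{Invertible Modules}\label{subsec:modules}
Let $R=\Sph\WW(\kappa)$. The \emph{reduction} of an $R$-module $M$ is $\overline M:=\kappa\otimes_RM\simeq\FF_p\otimes M$. A dualizable $R$-module $M$ is perfect, hence bounded below and $p$-complete. If $\pi_nM$ is its lowest nonzero homotopy group, then the lowest nonzero homotopy group of $\overline M$ is $\pi_n\overline M=(\pi_nM)/p$. In particular, reduction detects isomorphisms between dualizable modules.

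By a \emph{line bundle} over $\kappa$ we mean a finitely generated projective module of rank one, placed in degree $0$. The first lemma is a standard lifting argument, which also appears in \cite[\S4.2]{Car}.

\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item If $L$ is an invertible $R$-module with $\overline L\simeq\Sigma^n\kappa$, then $L\simeq\Sigma^nR$.
\item Every line bundle over $\kappa$ is the reduction of an invertible $R$-module.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), lift a generator of $\pi_n\overline L=(\pi_nL)/p$ to a map $\Sigma^nR\to L$. Its reduction is an isomorphism, so it is one as well.

For (2), write the line bundle as the image of an idempotent $k\times k$ matrix over $\kappa$. Since $\pi_0R=\WW(\kappa)$ is $p$-adically complete, this lifts to an idempotent matrix over $\pi_0R$. The mapping telescope of the lift is a retract $L$ of $R^k$ that reduces to the given line bundle. The evaluation $L^\vee\otimes_RL\to R$ is an isomorphism after reduction, so $L$ is invertible.
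\end{proof}

\begin{lem}\label{lem:degree}
Let $x\colon\ZZ\to\pic(R)$ be a map of spectra, and put $L=x(1)$. Then $\overline L$ is a line bundle.
\end{lem}

\begin{proof}
An invertible $\kappa$-module spectrum is a shift of a line bundle on each factor of some finite product decomposition of $\kappa$ \cite[Theorem 3.5]{Fau}. We must show that the shifts are zero. This can be checked at the residue fields of $\kappa$, which are perfect. By the functoriality of $\Sph\WW$, we may thus assume that $\kappa$ is a field. Then $L\simeq\Sigma^nR$ by Lemma \ref{lem:lift}(1), and after replacing $x$ by $-x$ if necessary, $n\ge0$.

Apply Lemma \ref{lem:transfer} to $x$ and evaluate at $1$. This identifies the cyclic action on $L^{\otimes p}$ with the trivial one, so we get a $C_p$-equivariant isomorphism
\[
R\otimes(S^n)^{\wedge p}\simeq\Sigma^{pn}R
\]
with trivial action on the right. The space $(S^n)^{\wedge p}$ is built from its fixed subspace $S^n$ by attaching finitely many free cells, which the Tate construction kills. Hence $\Sigma^nR^{tC_p}\simeq\Sigma^{pn}R^{tC_p}$. By Proposition \ref{prop:perfect}, the spectrum $R^{tC_p}$ is nonzero and bounded below. This forces $n=pn$, so $n=0$.
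\end{proof}

\subsection{Spherical Witt Vectors}\label{subsec:witt}
Let $\pic^\heartsuit(\kappa)\subseteq\pic(\kappa)$ be the union of the components of line bundles. It is the classical Picard groupoid of $\kappa$. The symmetry of the tensor square of a line bundle is the identity, so this groupoid comes from a two-term complex of abelian groups \cite[\S1.4]{Del}. Therefore
\begin{equation}\label{eq:heart}
\pic^\heartsuit(\kappa)\simeq\Cl(\kappa)\oplus\Sigma\kappa^\times .
\end{equation}
The Frobenius automorphism of $\kappa$ raises units, and hence transition functions, to the $p$-th power. It follows that $p$ is invertible on $\pic^\heartsuit(\kappa)$.

\begin{thm}\label{thm:witt}
Let $R=\Sph\WW(\kappa)$. The composite $\spic(R)\to\pic(R)\to\pic(\kappa)$ is an isomorphism onto $\pic^\heartsuit(\kappa)$. Consequently, as $\ZZ$-module spectra,
\[
\spic(R)\simeq\Cl(\kappa)\oplus\Sigma\kappa^\times .
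\]
The map $\spic(R)\to\pic(R)$ sends a line bundle to its unique lift on $\pi_0$, and is the Teichm\"uller lift $\kappa^\times\to\WW(\kappa)^\times$ on $\pi_1$.
\end{thm}

\begin{proof}
Let $\pic^\heartsuit(R)\subseteq\pic(R)$ be the preimage of $\pic^\heartsuit(\kappa)$. It is a union of components, and by Lemma \ref{lem:degree} every map $\ZZ\to\pic(R)$ lands in it. Thus $\spic(R)\simeq\pic^\heartsuit(R)_\ZZ$.

Reduction $\pic^\heartsuit(R)\to\pic^\heartsuit(\kappa)$ is bijective on $\pi_0$ by Lemma \ref{lem:lift}. On connected covers it is $\Sigma\gl R\to\Sigma\kappa^\times$. Its fiber is therefore $\Sigma U$. The boundary map $\pic^\heartsuit(\kappa)\to\Sigma^2U$ is null, since $p$ is invertible on the source and the target is $p$-complete. Hence
\[
\pic^\heartsuit(R)\simeq\pic^\heartsuit(\kappa)\oplus\Sigma U .
\]
Now apply $(-)_\ZZ$. The second summand vanishes by Corollary \ref{cor:vanishing}, and the first is unchanged by \eqref{eq:heart}. This proves the first assertion and the description of the map on $\pi_0$. The second assertion follows because a $\ZZ$-module spectrum is determined by its homotopy groups.

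Finally, the map on $\pi_1$ is a multiplicative section of $\WW(\kappa)^\times\to\kappa^\times$. There are no nontrivial homomorphisms $\kappa^\times\to\pi_0U$, so the Teichm\"uller lift is the only such section.
\end{proof}

\subsection{The Sphere Spectrum}\label{subsec:sphere}

\begin{thm}\label{thm:sphere}
There is an isomorphism $\spic(\Sph)\simeq\widehat\ZZ$.
\end{thm}

\begin{proof}
Every invertible spectrum is a sphere $\Sigma^n\Sph$ \cite{HMS}. If $\Sigma^n\Sph$ is the image of $1$ under a map $\ZZ\to\pic(\Sph)$, then extending scalars to $\Sph_p$ and applying Lemma \ref{lem:degree} gives $n=0$. Hence $\spic(\Sph)\simeq(\Sigma\gl\Sph)_\ZZ$.

For each prime $p$, write \eqref{eq:split} as $\gl\Sph_p\simeq\FF_p^\times\oplus U_p$. The projections to the $U_p$ give a map
\[
\gl\Sph\longrightarrow\prod_pU_p .
\]
On $\pi_n$ for $n>0$ it is an isomorphism, because $\pi_n\Sph$ is finite. On $\pi_0$ it is the injection
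\[
\{\pm1\}\longrightarrow\prod_p(1+p\ZZ_p),\qquad-1\longmapsto(-1,1,1,\dots),
\]
because $U_2=\gl\Sph_2$, while $1+p\ZZ_p$ has no $2$-torsion for odd $p$. Its cofiber is thus the discrete group
\[
(1+4\ZZ_2)\times\prod_{p\text{ odd}}(1+p\ZZ_p)\ \simeq\ \prod_p\ZZ_p=\widehat\ZZ .
\]
Rotating, we obtain a fiber sequence
\[
\widehat\ZZ\longrightarrow\Sigma\gl\Sph\longrightarrow\prod_p\Sigma U_p .
\]
The functor $(-)_\ZZ$ kills the last term by Corollary \ref{cor:vanishing}. Therefore $(\Sigma\gl\Sph)_\ZZ\simeq(\widehat\ZZ)_\ZZ\simeq\widehat\ZZ$.
\end{proof}

\end{document}
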